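\documentclass{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{litnote}[equation]{Literature Note}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\KR}{\mathit{KR}}
\newcommand{\Cl}{\mathit{C\ell}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\U}{\mathrm U}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ABS}{\mathrm{ABS}}
\newcommand{\FtwoI}{\mathrm{F2I}}
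\newcommand{\weak}{\mathit{weak}}
\newcommand{\str}{\mathit{strong}}
\newcommand{\ST}{\mathbf T}
\newcommand{\BT}{\overline{\mathbb T}{}}
\newcommand{\spinc}{spin\textsuperscript{$c$}}
\newcommand{\pinp}{pin\textsuperscript{$+$}}
\newcommand{\pincp}{pin\textsuperscript{$\tilde c+$}}

\title[The weak free-to-interacting map]{A short computation of the free-to-interacting map for weak topological phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the results of Antol\'in Camarena, Debray, Krulewski, Pacheco-Tallaj, Sheinbaum, and Stehouwer on weak topological phases. Their decomposition of the weak free-to-interacting map into strong ones follows, in every dimension and symmetry class, from one formula for the Poincar\'e bundle in \textit{KR}-theory. Their calculation of the class AII Atiyah--Bott--Shapiro map in dimension four follows from the Lichnerowicz formula, without any bordism calculation or index theorem. The second argument answers their question of whether this map can be computed directly as a mod $2$ index.
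\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Free fermion phases are classified by $K$-theory~\cite{Kit09}, and it has been known since work of Fidkowski-Kitaev~\cite{FK10} that interactions can change this classification. Freed-Hopkins~\cite{FH21} model the change by a homomorphism from $K$-theory to the Anderson dual of bordism, called the \emph{free-to-interacting map}. Its kernel predicts which free phases are destroyed by interactions, and its cokernel predicts which phases need interactions in order to exist.

Freed-Hopkins treat strong phases, which have only internal symmetries. Antol\'in Camarena, Debray, Krulewski, Pacheco-Tallaj, Sheinbaum, and Stehouwer~\cite{Weak} extend the map to weak phases, which also have a lattice of translation symmetries. We take their definitions as given and reprove their results.
\begin{itemize}
\item In every dimension $d$ and all ten Altland-Zirnbauer classes, the weak map is the direct sum over $k$ of $\binom dk$ copies of the strong map in dimension $k$ (Theorem~\ref{thm:weak}). This yields the ten tables of~\cite[\S 3]{Weak} (Corollary~\ref{cor:tables}).
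\item The twisted Atiyah-Bott-Shapiro map $\Omega_4^{\Pin^{\tilde c+}}\to\Z_2$, which describes the three-dimensional topological insulator, takes the values $0$, $0$, $1$ on the generators $\RP^4$, $\CP^2$, $\CP^1\times\CP^1$ (Theorem~\ref{thm:index}). This is the main theorem of~\cite[Appendix A]{Weak}.
\end{itemize}

The proof of the first result in~\cite{Weak} imports the T-duality isomorphism, the stable splitting of the torus, Freed-Moore's equivariant refinement of that splitting~\cite[Theorem 11.8]{FM13}, and Mathai-Thiang's description of T-duality on the summands~\cite[\S 6]{MT16}. We assume none of these. Bott periodicity gives monomial bases for the $K$-theory of the two tori involved, and in these bases the Poincar\'e bundle is $\prod_i(1+x_iy_i)$. One multiplication then shows both that T-duality is invertible and how it permutes the summands.

The larger saving is in the second result. The proof in~\cite{Weak} factors the index through a Smith homomorphism and analyzes a long exact sequence. It needs the Mitchell-Priddy splitting of $B\mathrm O(2)$, explicit generators and invariants for $\Omega_2^{\Spin}(B\mathrm O(2))$, and the groups $\Omega_3^{\Pin^+}$, $\Omega_4^{\Pin^+}$, and $\Omega_4^{\Pin^{\tilde c+}}$. We instead find the kernel of the Dirac operator. On all three manifolds, the curvature term in the Lichnerowicz formula is a positive multiple of $1+t(a+b)/2$, where $a$ and $b$ are commuting involutions and $t$ is $0$, $-1/3$, or $1$. The kernels turn out to have dimensions $0$, $0$, and $16$, and $16$ is the dimension of the irreducible Clifford module.

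Both theorems are proved from the definitions and textbook facts, which we state where they are used. To pass from Theorem~\ref{thm:weak} to numerical tables one must also know the strong maps in dimensions $0$ through $3$. Like~\cite{Weak}, we quote these from Freed-Hopkins and do not recompute them. Our techniques are classical, and Literature Notes~\ref{lit:T} and~\ref{lit:index} describe their closest earlier uses.

\subsection*{Outline}
We recall the two free-to-interacting maps in \S\ref{s:def} and decompose the weak one in \S\ref{s:weak}. The tables are in \S\ref{s:tables}. The index calculation occupies \S\ref{s:index}, which is independent of the other sections.

\section{Free-to-interacting maps}\label{s:def}

This section fixes notation. The identification of the groups below with groups of physical phases is an ansatz, discussed in~\cite[\S\S 1--2]{Weak}, and it plays no role in the proofs.

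\subsection{Strong phases}
The eight real Altland-Zirnbauer classes are indexed by $s\in\{-3,\dots,4\}$. Each has a tangential structure $H(s)$, and we write $\mho^*_{H(s)}$ for the cohomology theory Anderson dual to $H(s)$-bordism. Freed-Hopkins~\cite[\S 9.2]{FH21} define a twisted Atiyah-Bott-Shapiro map $\ABS_s\colon\Omega_n^{H(s)}\to\KO_{n+s}$ and dualize it to obtain a map of cohomology theories
\begin{equation}\label{eq:F2I}
 \FtwoI_s\colon \KO^{k+s-2}(\text{--})\longrightarrow \mho_{H(s)}^{k+2}(\text{--}).
\end{equation}
Its value on a point is the strong map $\FtwoI^k_\str$ in spatial dimension $k$. In \S\ref{s:weak} we use only that~\eqref{eq:F2I} commutes with pullback and suspension.

\subsection{Weak phases}
Let $\ST^d=\R^d/\Z^d$ be the spatial torus, with trivial involution, and let $\BT^d=\operatorname{Hom}(\Z^d,\U(1))$ be the Brillouin torus, with involution $\chi\mapsto\bar\chi$. Both are based at the identity. The \emph{Poincar\'e bundle} $\mathcal L\to\ST^d\times\BT^d$ is the quotient of $\C\times\R^d\times\BT^d$ by
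\begin{equation}\label{eq:L}
 (z,v,\chi)\sim(\chi(n)z,\,v+n,\,\chi),\qquad n\in\Z^d,
\end{equation}
with Real structure $(z,v,\chi)\mapsto(\bar z,v,\bar\chi)$. Writing $p$ and $\widehat p$ for the projections to $\ST^d$ and $\BT^d$, the \emph{T-duality map} is
\begin{equation}
 \mathrm T\colon\KO^n(\ST^d)\longrightarrow\KR^{n-d}(\BT^d),\qquad
 \mathrm T(u)=\widehat p_*\bigl(p^*u\cdot[\mathcal L]\bigr).
\end{equation}
The pushforward requires a spin structure on $\ST^d$. We use the bounding one on each circle; Remark~\ref{rem:spin} covers the other choices. We will prove that $\mathrm T$ is invertible.

\begin{definition}[{\cite[\S 2.5]{Weak}}]
The \emph{weak free-to-interacting map} is
\[
 \FtwoI^d_\weak\coloneqq\FtwoI_s\circ\mathrm T^{-1}\colon\KR^{s-2}(\BT^d)\longrightarrow\mho^{d+2}_{H(s)}(\ST^d).
\]
\end{definition}

For the two complex classes, indexed by $s\in\{0,1\}$, forget all involutions, replace $\KO$ and $\KR$ by $K$, and replace $H(s)$ by $\Spin^c$ or $\Pin^c$, respectively. The next section applies word for word after these replacements.

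\section{Decomposing the weak free-to-interacting map}\label{s:weak}

Our plan is to choose bases, write down $[\mathcal L]$, and multiply.

\subsection{Bases for the cohomology of the two tori}
Let $E^*$ be a cohomology theory. Since the basepoint is a retract of the circle,
\begin{equation}\label{eq:x}
 E^n(\ST^1\times X)=E^n(X)\oplus x\,E^{n-1}(X),
\end{equation}
where $xu$ denotes the suspension of $u$, pulled back along $\ST^1\times X\to\Sigma X_+$. The same holds for $\KR$ when $X$ has an involution, and there $xu$ is the product of $u$ with the suspension class $x\in\widetilde{\KO}{}^1(\ST^1)=\KR^1_c(\R)$. We have $x^2=0$, because $\widetilde{\KO}{}^2(\ST^1)=\KO^1(\pt)=0$. The pushforward along the circle is
\begin{equation}\label{eq:push}
 u+xv\longmapsto v,
\end{equation}
because $x$ is the class of a point and the spin circle bounds.

For the Brillouin circle we use Atiyah's periodicity theorem~\cite[Theorem 2.3]{Ati66}. Give $\C=\R\times i\R$ the conjugation involution. The theorem says that the complex Bott class has a Real refinement $\beta\in\KR^0_c(\C)$ whose external product is an isomorphism $\KR^n_c(X)\to\KR^n_c(\C\times X)$. Define $y\in\KR_c^{-1}(i\R)$ by $xy=\beta$. External multiplication by $x$ and by $\beta$ are isomorphisms, so external multiplication by $y$ is one too. The circle $\BT^1$ is the one-point compactification of $i\R$ and retracts equivariantly to its basepoint. Hence, for compact $X$,
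\begin{equation}\label{eq:y}
 \KR^n(\BT^1\times X)=\KR^n(X)\oplus y\,\KR^{n+1}(X).
\end{equation}

Let $x_i$ and $y_i$ be the classes of the $i$th circles. For $I\subseteq\{1,\dots,d\}$, put $x_I=\prod_{i\in I}x_i$ and $y_I=\prod_{i\in I}y_i$, with factors in increasing order. Iterating~\eqref{eq:x} and~\eqref{eq:y} gives
\begin{equation}\label{eq:bases}
 E^n(\ST^d)=\bigoplus_I x_I\,E^{n-|I|}(\pt),\qquad
 \KR^n(\BT^d)=\bigoplus_I y_I\,\KO^{n+|I|}(\pt).
\end{equation}
In each sum, the $I$th summand is a copy of the coefficient group, and it comes from the cell of the torus in the directions $I$.

\subsection{The class of the Poincar\'e bundle}
\begin{lemma}\label{lem:L}
After replacing $y$ by $-y$ if necessary, $[\mathcal L]=\prod_{i=1}^d(1+x_iy_i)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:L}, $\mathcal L$ is the external tensor product of $d$ one-dimensional Poincar\'e bundles, so we may assume $d=1$. By~\eqref{eq:x} and~\eqref{eq:y}, $[\mathcal L]$ is a combination of $1$, $x$, $y$, and $xy$ with coefficients in $\KO^*(\pt)$. It is trivial as a Real bundle on each of the circles $v=0$ and $\chi=1$. Therefore $[\mathcal L]=1+m\,xy$ for some $m\in\KO^0(\pt)=\Z$. Since $xy$ is the Bott class of the top cell, the Chern number of $\mathcal L$ is $\pm m$. The clutching function $\chi\mapsto\chi(1)$ has degree $\pm1$, so $m=\pm1$.
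\end{proof}

\subsection{From weak phases to strong phases}
\begin{theorem}[{\cite[\S 2.5]{Weak}}]\label{thm:weak}
In every dimension $d$ and every Altland-Zirnbauer class, $\mathrm T$ is an isomorphism. For $I\subseteq\{1,\dots,d\}$ with complement $I^c$, and for $u\in\KO^{|I|+s-2}(\pt)$,
\begin{equation}\label{eq:main}
 \FtwoI^d_\weak(y_Iu)=\pm\,x_{I^c}\,\FtwoI^{|I|}_\str(u),
\end{equation}
with a sign independent of $u$. Consequently
\[
 \FtwoI^d_\weak\cong\bigoplus_{k=0}^d\bigl(\FtwoI^k_\str\bigr)^{\oplus\binom dk},
\]
and the kernel and cokernel decompose in the same way.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:L} and the relations $x_i^2=0$ give
\[
 x_{I^c}\,[\mathcal L]=\prod_{i\notin I}x_i\prod_{i\in I}(1+x_iy_i).
\]
Push forward one circle at a time. By~\eqref{eq:push}, each factor $x_i$ becomes $1$ and each factor $1+x_iy_i$ becomes $y_i$, up to signs from reordering. Thus $\mathrm T(x_{I^c}u)=\pm y_Iu$ for all $u\in\KO^*(\pt)$. By~\eqref{eq:bases}, $\mathrm T$ is an isomorphism. Since $\FtwoI_s$ commutes with pullback and suspension, $\FtwoI_s(x_{I^c}u)=x_{I^c}\FtwoI_s(u)$, which proves~\eqref{eq:main}.
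\end{proof}

\begin{remark}\label{rem:spin}
Every spin structure on $\ST^d$ is a product of spin structures on the circles. If the $i$th one is nonbounding, then~\eqref{eq:push} for that circle becomes $u+xv\mapsto\eta u+v$, where $\eta$ generates $\KO^{-1}(\pt)$. The theorem and its proof then hold with $y_i+\eta$ in place of $y_i$, which is an invertible change of basis in~\eqref{eq:y}.
\end{remark}

\section{Tables for the tenfold way}\label{s:tables}

We now insert the known strong maps into Theorem~\ref{thm:weak}.

\begin{theorem}[{Freed-Hopkins~\cite[\S 9.3]{FH21}}]\label{thm:FH}
For $0\le k\le3$, the map $\FtwoI^k_\str$ is isomorphic to the homomorphism listed below.
\[
\begin{array}{lrcccc}
\toprule
\textup{class} & s & k=0 & k=1 & k=2 & k=3\\
\midrule
\mathrm{A} & 0 & \Z & 0 & \Z\hookrightarrow\Z^2 & 0\\
\mathrm{AIII} & 1 & 0 & \Z\twoheadrightarrow\Z_4 & 0 & \Z\to\Z_8\oplus\Z_2\\
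\midrule
\mathrm{CII} & -3 & 0 & \Z\twoheadrightarrow\Z_2 & 0 & \Z_2\hookrightarrow\Z_2^3\\
\mathrm{AII} & -2 & \Z & 0 & \Z_2 & \Z_2\hookrightarrow\Z_2^3\\
\mathrm{DIII} & -1 & 0 & \Z_2 & \Z_2 & \Z\twoheadrightarrow\Z_{16}\\
\mathrm{D} & 0 & \Z_2 & \Z_2 & \Z & 0\\
\mathrm{BDI} & 1 & \Z_2 & \Z\twoheadrightarrow\Z_8 & 0 & 0\\
\mathrm{AI} & 2 & \Z & 0\to\Z_2 & 0 & 0\to\Z_2\\
\mathrm{CI} & 3 & 0 & 0\to\Z_2 & 0 & \Z\to\Z_4\oplus\Z_2\\
\mathrm{C} & 4 & 0 & 0 & \Z\hookrightarrow\Z^2 & 0\\
\bottomrule
\end{array}
\]
A single group stands for its identity map, $\hookrightarrow$ is a split injection, and $\twoheadrightarrow$ is a surjection. The maps to $\Z_8\oplus\Z_2$ and $\Z_4\oplus\Z_2$ send $1$ to $(1,0)$.
\end{theorem}

\begin{corollary}\label{cor:tables}
Let $0\le d\le3$, and put $m=\binom d2$ and $n=\binom d3$. The kernel, domain, codomain, and cokernel of $\FtwoI^d_\weak$ are as follows.
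\[
\begin{array}{lcccc}
\toprule
\textup{class} & \textup{kernel} & \textup{free phases} & \textup{interacting phases} & \textup{cokernel}\\
\midrule
\mathrm{A} & 0 & \Z^{1+m} & \Z^{1+2m} & \Z^m\\
\mathrm{AIII} & (4\Z)^d\oplus(8\Z)^n & \Z^{d+n} & \Z_4^d\oplus(\Z_8\oplus\Z_2)^n & \Z_2^n\\
\midrule
\mathrm{CII} & (2\Z)^d & \Z^d\oplus\Z_2^n & \Z_2^{d+3n} & \Z_2^{2n}\\
\mathrm{AII} & 0 & \Z\oplus\Z_2^{m+n} & \Z\oplus\Z_2^{m+3n} & \Z_2^{2n}\\
\mathrm{DIII} & (16\Z)^n & \Z^n\oplus\Z_2^{d+m} & \Z_{16}^n\oplus\Z_2^{d+m} & 0\\
\mathrm{D} & 0 & \Z^m\oplus\Z_2^{1+d} & \Z^m\oplus\Z_2^{1+d} & 0\\
\mathrm{BDI} & (8\Z)^d & \Z^d\oplus\Z_2 & \Z_8^d\oplus\Z_2 & 0\\
\mathrm{AI} & 0 & \Z & \Z\oplus\Z_2^{d+n} & \Z_2^{d+n}\\
\mathrm{CI} & (4\Z)^n & \Z^n & \Z_4^n\oplus\Z_2^{d+n} & \Z_2^{d+n}\\
\mathrm{C} & 0 & \Z^m & \Z^{2m} & \Z^m\\
\bottomrule
\end{array}
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:weak}, we sum the four columns of Theorem~\ref{thm:FH} with multiplicities $1$, $d$, $m$, and $n$.
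\end{proof}

\begin{litnote}
Setting $(d,m,n)=(1,0,0)$, $(2,1,0)$, and $(3,3,1)$ recovers the ten tables of~\cite[\S 3]{Weak}, where they are compared with the physics literature. Freed-Hopkins index their tables by the spacetime dimension $k+1$.
\end{litnote}

\section{The class AII index in dimension four}\label{s:index}

In this section we evaluate $\ABS_{-2}\colon\Omega_4^{\Pin^{\tilde c+}}\to\KO_2\cong\Z_2$ from its definition as the index of a Dirac operator.

\begin{theorem}[{\cite[Appendix A]{Weak}}]\label{thm:index}
Give $\RP^4$ the \pincp{} structure induced by either of its \pinp{} structures, $\CP^2$ the one induced by the \spinc{} structure with determinant line $\mathcal O(-1)$, and $\CP^1\times\CP^1$ the one induced by its complex structure. Then
\[
 \ABS_{-2}(\RP^4)=0,\qquad \ABS_{-2}(\CP^2)=0,\qquad \ABS_{-2}(\CP^1\times\CP^1)=1.
\]
\end{theorem}

\subsection{The twisted Dirac operator}
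We first recall the definition from~\cite[Lemma 9.27 and \S 9.2.3]{FH21}. The superalgebra $A=\Cl_4\otimes\Cl_{-2}$ has six anticommuting odd generators $e_1,\dots,e_4,f_1,f_2$, with $e_i^2=1$ and $f_j^2=-1$. We take its $64$ monomials to be orthonormal. The element $J=f_1f_2$ commutes with each $e_i$ and satisfies $J^2=-1$.

The group $H=\Pin^{\tilde c+}(4)\subset A$ consists of the products of an even number of unit vectors, each lying in the span of the $e_i$ or in the span of the $f_j$. Conjugation on these two spans gives a homomorphism $H\to\mathrm O(4)\times\mathrm O(2)$, which is an isomorphism on Lie algebras. The identity component of $H$ is $\Spin^c(4)=\Spin(4)\cdot\{e^{\theta J}\}$, and $\Pin^+(4)$ embeds in $H$ by sending a unit vector $v$ to $vf_1$.

A \pincp{} structure on a closed Riemannian $4$-manifold $X$ is a lift of its frame bundle to a principal $H$-bundle $P$. The map $H\to\mathrm O(2)$ defines a plane bundle $V\to X$. If $P$ is induced by a \spinc{} structure, then $V$ is the determinant line. If $P$ is induced by a \pinp{} structure, then $V$ has a flat connection, because the image of $\Pin^+(4)$ in $\mathrm O(2)$ is finite.

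A metric connection on $V$ and the Levi-Civita connection together give a connection $\nabla$ on $\mathcal S=P\times_HA$. The Dirac operator $D=\sum_ie_i\nabla_i$ on $\mathcal S$ is odd and skew-adjoint, and it commutes with right multiplication by $A$. By definition, $\ABS_{-2}(X)$ is its Clifford index. This is the class in $\KO_2$ of the graded $A$-module $\ker D$, using the Morita equivalence of $A$ with $\Cl_2$; see~\cite[\S\S II.7, III.10]{LM89}.

\begin{lemma}\label{lem:16}
$\ABS_{-2}(X)=\frac1{16}\dim_\R\ker D\pmod 2$.
\end{lemma}
\begin{proof}
The elements $e_3,e_4,f_1,f_2$ generate a copy of $\operatorname{End}(\R^{2|2})$, so $A\cong\Cl_2\otimes\operatorname{End}(\R^{2|2})$. Every graded $A$-module therefore has the form $N\otimes\R^{2|2}$ for a graded $\Cl_2$-module $N$. All nonzero homogeneous elements of $\Cl_2$ are invertible, and some are odd, so $N$ is a sum of copies of $\Cl_2$. Thus $A$ has a single irreducible graded module, of dimension $4\cdot4=16$. By~\cite[Theorem 11.5]{ABS64}, the Grothendieck group of graded modules maps onto $\KO_2\cong\Z_2$, so this module represents the nonzero element.
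\end{proof}

Let $\kappa$ be the scalar curvature of $X$. In a local frame, write the curvature of $V$ as a $2$-form $F$ times the infinitesimal rotation $f_1\mapsto f_2$, $f_2\mapsto-f_1$. This rotation lifts to $J/2$, so the curvature of $\mathcal S$ is the Riemannian spinor curvature plus $FJ/2$. The Lichnerowicz formula then reads
\begin{equation}\label{eq:Lich}
 D^*D=\nabla^*\nabla+\mathcal R,\qquad
 \mathcal R=\frac\kappa4-\frac12\sum_{i<j}F_{ij}\,e_ie_jJ.
\end{equation}
This is the usual \spinc{} formula~\cite[Theorem D.12]{LM89}. Indeed, the statement is local, and locally $P$ reduces to $\Spin^c(4)$. Then $J$ is a parallel complex structure on $\mathcal S$, and $JD$ is a sum of copies of the \spinc{} Dirac operator.

\subsection{Harmonic spinors on the three manifolds}
\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Lemma~\ref{lem:16}, it suffices to show that the three kernels have dimensions $0$, $0$, and $16$.

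Let $a=e_1e_2J$ and $b=e_3e_4J$ act on $A$ by left multiplication. They are commuting orthogonal involutions, hence symmetric. Let $W\subset A$ be the subspace on which $a=b=-1$. Multiplication by a nonconstant monomial has trace zero, so
\[
 \dim W=\operatorname{tr}\tfrac14(1-a)(1-b)=\tfrac{64}{4}=16.
\]

Give $\RP^4$ the round metric, $\CP^2$ the Fubini-Study metric, and $\CP^1\times\CP^1$ the product of two unit round metrics. In each case $\kappa$ is a positive constant. On $\RP^4$, give $V$ its flat connection. The other two metrics are K\"ahler-Einstein, so in a unitary frame the Ricci form is $\rho=\frac\kappa4(e^1\wedge e^2+e^3\wedge e^4)$, and $\det_\C TX$ has curvature $-i\rho$. On $\CP^2$ we have $V^{\otimes(-3)}\cong\det_\C TX$, and on $\CP^1\times\CP^1$ we have $V=\det_\C TX$.\footnote{The opposite convention for determinant lines replaces $J$ by $-J$ in what follows and does not affect the argument.} With the induced connections, $F=-t\rho$ for $t=-1/3$ and $t=1$, respectively. So in all three cases~\eqref{eq:Lich} gives
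\begin{equation}\label{eq:R}
 \mathcal R=\frac\kappa4\Bigl(1+t\,\frac{a+b}2\Bigr),\qquad
 t=\begin{cases}0&\text{on }\RP^4,\\ -1/3&\text{on }\CP^2,\\ 1&\text{on }\CP^1\times\CP^1.\end{cases}
\end{equation}
The eigenvalues of $(a+b)/2$ lie in $\{-1,0,1\}$, so $\mathcal R\ge0$. If $D\psi=0$, then
\[
 0=\int_X\bigl(|\nabla\psi|^2+\langle\mathcal R\psi,\psi\rangle\bigr),
\]
where we integrate against the Riemannian density. Hence $\nabla\psi=0$ and $\mathcal R\psi=0$.

On $\RP^4$ and $\CP^2$ we have $|t|<1$, so $\mathcal R$ is invertible and $\ker D=0$.

On $\CP^1\times\CP^1$ we have $\ker\mathcal R=W$. A parallel section is determined by its value at one point, so $\dim\ker D\le16$. For the reverse inequality, note that the frame bundle and its connection reduce to $\U(1)\times\U(1)$. The bundle $P$ and its connection are induced from this reduction along the standard lift $\U(2)\to\Spin^c(4)$ of $g\mapsto(g,\det_\C g)$. On $\U(1)\times\U(1)$, this lift is
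\[
 (e^{i\theta},e^{i\phi})\longmapsto
 \exp\Bigl(\tfrac\theta2(J-e_1e_2)+\tfrac\phi2(J-e_3e_4)\Bigr)
 =\exp\Bigl(\tfrac\theta2J(1+a)+\tfrac\phi2J(1+b)\Bigr),
\]
since this element rotates the two $e$-planes by $\theta$ and $\phi$ and the $f$-plane by $\theta+\phi$. It acts as the identity on $W$. Every element of $W$ therefore defines a global parallel section of $\mathcal S$, and $\dim\ker D=16$.
\end{proof}

In~\cite{Weak}, the linear independence of these three manifolds is an input to the theorem. Here it is a consequence.

\begin{corollary}
The manifolds of Theorem~\ref{thm:index} form the basis of $\Omega_4^{\Pin^{\tilde c+}}$ dual to the invariants $\int w_1^4$, $\int w_2^2$, and $\ABS_{-2}$.
\end{corollary}
\begin{proof}
Their total Stiefel-Whitney classes are $1+z+z^4$, $1+h+h^2$, and $1$, where $z$ and $h$ are the generators in degrees $1$ and $2$. Together with Theorem~\ref{thm:index}, this shows that the matrix of values of the three invariants is the identity. The group is isomorphic to $\Z_2^3$ by~\cite[Theorem 9.87]{FH21}, so the three manifolds form a basis.
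\end{proof}

\section{Comparison with earlier work}

\begin{litnote}\label{lit:T}
The calculation of $\mathrm T$ in \S\ref{s:weak} is modeled on the familiar one with differential forms, which Mathai-Thiang~\cite[\S 5.1]{MT16} carry out for complex $K$-theory. That calculation uses the Chern character and so cannot see torsion; Lemma~\ref{lem:L} lets us perform it in $\KR$-theory itself. The splitting~\eqref{eq:y} is standard and appears, for example, in Bergman-Gimon-Ho\v rava~\cite[Appendix A]{BGH99}. Treumann~\cite[\S 2.12]{Tre19} uses the relation between the Poincar\'e bundle and the Bott class in the complex case. The invertibility of Real T-duality is also known: Rosenberg~\cite{Ros15} derives it from the real Baum-Connes isomorphism, and Baraglia~\cite{Bar25} proves a much more general statement by reduction to indecomposable tori. The final naturality step in the proof of Theorem~\ref{thm:weak} is the same as in~\cite{Weak}.
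\end{litnote}

\begin{litnote}\label{lit:index}
The description of the topological insulator by a mod $2$ count of zero modes is due to Witten~\cite[\S 4.7]{Wit16} and Metlitski~\cite{Met15}. Metlitski's paper is the closest precursor of \S\ref{s:index}. For a doubled Dirac operator, he expresses the count on oriented manifolds by the Atiyah-Singer formula, and he treats $\RP^4$ by computing the Dirac spectrum of $S^4$. Equation~\eqref{eq:R} replaces both steps. The vanishing argument is that of Lichnerowicz~\cite{Lic63}, applied to mod $2$ indices by Hitchin~\cite{Hit74}. The parallel \spinc{} spinor on a K\"ahler manifold is classical; see Moroianu~\cite{Mor97}. Nakad-Pilca~\cite{NP15} give eigenvalue estimates for \spinc{} Dirac operators on K\"ahler-Einstein manifolds. A different approach, which underlies~\cite[Appendix A]{Weak}, is to localize the index to the zero set of a section of $V$; Miyazawa~\cite{Miy21} develops it analytically.
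\end{litnote}

\end{document}
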